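# Sharp intensity limits for collisions of arbitrarily many dark solitons in the multicomponent long wave–short wave resonance interaction system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the long wave, and how dark the short waves, can become when any number of dark solitons collide in the (2+1)-dimensional multicomponent long wave–short wave resonance interaction ($M$-LSRI) system. First, we obtain the exact range of the intensities of the dark $N$-soliton solution, with closed formulae for $N=2$. Then we let $N$ be arbitrary and confine the spectral parameters to a compact set $K$. The largest long-interval mean of the long wave is exactly twice the half-plane capacity of $K$. If $K$ is attached to the real axis, no peak exceeds twice this mean, and the factor two is optimal. Corresponding laws hold for the darkness of each short wave. Finally, we construct solutions with infinitely many dark solitons and prove that their collisions are elastic.

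## 1. Introduction

Soliton collisions in multicomponent integrable systems are usually described by comparing the waves long before and long after they meet. Such a comparison says little about the interaction region, where the fields may be much larger or smaller than in any single soliton. In two space dimensions this region matters all the more, since many line solitons can cross at the same time. Here we study it for the $M$-LSRI system

$$i\big(S^{(\ell)}_t+S^{(\ell)}_y\big)-S^{(\ell)}_{xx}+LS^{(\ell)}=0,\quad \ell=1,\dots,M,\qquad L_t=2\sum_{\ell=1}^M\big(|S^{(\ell)}|^2\big)_x. \tag{1}$$

It couples $M$ short waves (SWs) $S^{(\ell)}$ to a long wave (LW) $L$ whose phase velocity matches their group velocity.

The case $M=1$ was derived for a two-layer fluid in [1], and multicomponent bright solitons were found in [2,3]. Kanna, Sakkaravarthi, Vijayajayanthi and Lakshmanan [4] constructed the dark one- and two-soliton solutions. They computed the amplitude and darkness of one soliton and found two-soliton collisions to be elastic. Chen, Chen, Feng and Maruno [5] obtained the dark $N$-soliton solution for every finite $N$. Rational and semi-rational solutions are given in [6,7].

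Bounds independent of $N$ are known for related equations. For reflectionless Korteweg–de Vries (KdV) potentials they go back to Lundina, and Marchenko parametrized these potentials by measures [8]. Sukhorukov and Akhmediev [9] bounded the peak intensity of incoherently coupled nonlinear Schrödinger (NLS) solitons in terms of the smallest half-disc containing their eigenvalues. In the spectral theory of focusing NLS soliton gases, condensates have the largest mean intensity, and this intensity is a Dirichlet energy [10,11]. That statement is derived from the dispersion relations of the gas, and it does not control individual multi-soliton solutions.

The aim of this paper is to find the sharp limits for system (1). Each dark soliton is labelled by a point of the upper half-plane. Suppose that these points lie in a compact set $K$ attached to the real axis, and let $\operatorname{hcap}K$ be its half-plane capacity. We prove that, for every number and placement of the solitons,

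$$|L|\le 4\operatorname{hcap}K\quad\text{everywhere},$$

while the largest mean of $|L|$ over long intervals is exactly $2\operatorname{hcap}K$. Similar laws hold for the SWs. To our knowledge these results are new.

Sections 2 and 3 recall the bilinear equations and the $N$-soliton solution. Section 4 gives the exact range of the intensities for fixed $N$. The main results, Theorems 2 and 3, are proved in Section 5. Section 6 treats $N=\infty$, and the last section contains our conclusions.

## 2. Bilinear equations of the $M$-LSRI system

With $f$ real, the transformation

$$S^{(\ell)}=g^{(\ell)}/f,\qquad L=-2(\ln f)_{xx}$$

gives a solution of (1) whenever

$$\big(i(D_t+D_y)-D_x^2\big)g^{(\ell)}\cdot f=0,\qquad (D_xD_t-2\lambda)f\cdot f=-2\sum_\ell|g^{(\ell)}|^2, \tag{2}$$

where $D_x,D_y,D_t$ are Hirota's operators. Dark solitons lie on the background $\tau_\ell e^{i\psi_\ell}$, with

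$$\psi_\ell=a_\ell x+b_\ell y+c_\ell t,\qquad b_\ell+c_\ell=a_\ell^2,\qquad \lambda=\sum_\ell|\tau_\ell|^2.$$

We assume $\tau_\ell\ne0$ and define the *darkness* of the $\ell$-th SW as

$$A_\ell(x,y,t)=1-|S^{(\ell)}|^2/|\tau_\ell|^2 .$$

## 3. Dark multi-soliton solution – An overview

Choose distinct points $z_j=\xi_j+i\kappa_j$, $j=1,\dots,N$, in the upper half-plane $\mathbb H$. Put

$$q_j(z)=(z-z_j)(z-\bar z_j),\qquad G(z,\zeta)=\ln\left|\frac{z-\bar\zeta}{z-\zeta}\right|,\qquad \mu_j^{(\ell)}=\frac{a_\ell-\bar z_j}{a_\ell-z_j},$$

$$k_j=2\kappa_j,\qquad \omega_j=k_j\sum_\ell\frac{|\tau_\ell|^2}{q_j(a_\ell)},\qquad p_j=2\xi_jk_j-\omega_j .$$

The phases are $\eta_j=k_jx+p_jy+\omega_jt+\eta_j^0$, with arbitrary real $\eta_j^0$. The dark $N$-soliton solution [5] is

$$f=\sum_{I}W_I,\qquad g^{(\ell)}=\tau_\ell e^{i\psi_\ell}\sum_IW_I\prod_{j\in I}\mu_j^{(\ell)}, \tag{3}$$

where $I$ runs over the subsets of $\{1,\dots,N\}$ and

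$$W_I=\exp\Big(\sum_{j\in I}\eta_j-2\sum_{i<j,\ i,j\in I}G(z_i,z_j)\Big).$$

For $N=1,2$ these are the solutions of [4]. Negative $k_j$ give nothing new, since dividing $f$ and $g^{(\ell)}$ by $e^{\eta_j}$ reverses the sign of $\eta_j$.

As in [12], we regard $W_I/f$ as the probability of $I$, and write $\langle\cdot\rangle$ for averages. Let $n_j$ be the probability that $j\in I$, and define

$$k(I)=\sum_{j\in I}k_j,\qquad m_j=k_j\,\partial_xn_j,\qquad \chi(z)=\Big\langle\prod_{j\in I}\frac{z-\bar z_j}{z-z_j}\Big\rangle=1+\sum_j\frac{\varrho_j}{z-z_j}.$$

These quantities depend only on the $z_j$ and on the values of the $\eta_j$. The next lemma is a form of the squared-eigenfunction relations of Dubrovin, Malanyuk, Krichever and Makhankov [13].

**Lemma 1.** *For any distinct $z_j\in\mathbb H$ and real $\eta_j$, the following hold.*

*(a) $m_j\ge0$, and for $i\ne j$ the covariance $c_{ij}$ of the events $i\in I$ and $j\in I$ is non-positive.*

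*(b) $\chi$ is the only function of the form $1+\sum_j\varrho_j/(z-z_j)$ with*

$$\varrho_j=ik_je^{\eta_j}\chi(\bar z_j),\qquad j=1,\dots,N. \tag{4}$$

*(c) $\chi(z)\overline{\chi(\bar z)}=R(z):=1-\sum_jm_j/q_j(z)$.*

*Proof.* Put $e_j=\sqrt{k_j}\,e^{\eta_j/2-i\xi_jx}$ and $E_{ij}=ie_i\bar e_j/(z_i-\bar z_j)$. Then $E=\int_{-\infty}^xee^\dagger dx\ge0$. By Cauchy's determinant formula, the principal minors of $E$ are the $W_I$, so $f=\det(1+E)$. Let $V=(1+E)^{-1}$. Jacobi's identity gives

$$\operatorname{Prob}(I\cap J=\emptyset)=\det(V_{ij})_{i,j\in J}. \tag{5}$$

Hence $n_j=1-V_{jj}$ and $c_{ij}=-|V_{ij}|^2$. Since $V_x=-Vee^\dagger V$, we have $\partial_xn_j=|w_j|^2$ with $w=Ve$. This proves (a).

For $j\notin J$ we have $W_{J\cup\{j\}}=W_Je^{\eta_j}\prod_{i\in J}e^{-2G(z_i,z_j)}$. Inserting this in the residue of $\chi$ at $z_j$ gives (4). In terms of $w_j'=e_j\overline{\chi(\bar z_j)}$, the conditions (4) become $(1+E)w'=e$. So their solution is unique and $w'=w$, which proves (b).

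The product in (c) equals $1$ at infinity and has simple poles, with residues $i|w_j|^2$ at $z_j$ and $-i|w_j|^2$ at $\bar z_j$. Its partial fraction expansion is therefore $R$. ∎

Since $(\ln f)_x=\sum_jk_jn_j$ and $S^{(\ell)}=\tau_\ell e^{i\psi_\ell}\chi(a_\ell)$, we obtain

$$|L|=-L=2\sum_jm_j=2\operatorname{Var}k(I),\qquad A_\ell=\sum_j\frac{m_j}{q_j(a_\ell)}. \tag{6}$$

Because $R=|\chi|^2$ on the real axis, we also have

$$\sum_j\frac{m_j}{q_j(s)}\le1\qquad\text{for every real }s. \tag{7}$$

The lemma also verifies that (3) solves (2). The second equation reads $(\ln f)_{xt}=\sum_\ell|\tau_\ell|^2A_\ell$, which follows from (6). For the first, put $\Psi=\chi e^{i(zx+z^2y)}$. By (4), $\operatorname{Res}_{z_j}\Psi$ equals $\Psi(\bar z_j)$ times a function of $t-y$. Hence

$$e^{-i(zx+z^2y)}\big(i(\partial_t+\partial_y)-\partial_x^2+L\big)\Psi$$

also satisfies (4). It vanishes at $z=\infty$, because $\chi=1+i(\ln f)_x/z+\cdots$. By the uniqueness in (b) it vanishes identically. Finally, $S^{(\ell)}=\tau_\ell e^{ic_\ell(t-y)}\Psi(a_\ell)$.

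## 4. Intensities in dark soliton collisions

### 4.1 Dark $N$-soliton solution

Inequality (7) turns out to be the only restriction on the $m_j$. Let $\mathcal B$ be the compact convex set of vectors $m\in[0,\infty)^N$ that satisfy it.

**Theorem 1.** *Fix $z_1,\dots,z_N$ and let the phases range over $\mathbb R^N$.*

*(a) Every $m\in\mathcal B$ with positive coordinates is attained. The phase vectors that give it correspond bijectively to the monic polynomials $P$ with $|P(s)|^2=R(s)\prod_jq_j(s)$ for real $s$. Thus the closure of the range of $(L,A_1,\dots,A_M)$ is the image of $\mathcal B$ under (6).*

*(b) For any $\gamma_j>0$,*

$$\sup_\eta\sum_j\gamma_jm_j=\min\Big\{\nu(\mathbb R):\ \nu\ge0,\ \int\frac{d\nu(s)}{q_j(s)}\ge\gamma_j\text{ for all }j\Big\}.$$

*The minimum is attained by a measure with finitely many atoms.*

*Proof.* (a) The polynomial $R\prod_jq_j$ is monic, of degree $2N$ and non-negative on $\mathbb R$, so at least one $P$ exists. Put $\chi=P/\prod_j(z-z_j)$. Comparing residues in $\chi(z)\overline{\chi(\bar z)}=R(z)$ gives

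$$\varrho_j\overline{\chi(\bar z_j)}=im_j/k_j\neq0 .$$

So (4) holds for exactly one phase vector, namely $e^{\eta_j}=m_j/(k_j|\chi(\bar z_j)|)^2$. By Lemma 1, these phases produce this $\chi$ and this $m$. Conversely, the phases determine $\chi$ and hence $P$. Points with positive coordinates are dense in $\mathcal B$, which gives the last assertion.

(b) By (a), the supremum is $\Lambda=\max_{\mathcal B}\gamma\cdot m$. Integrating (7) against an admissible $\nu$ gives $\Lambda\le\nu(\mathbb R)$.

Let $\mathcal C$ be the convex hull of the origin and the curve $(1/q_j(s))_{j}$, $s\in\mathbb R$. It is compact. Suppose that it misses the orthant $\gamma/\Lambda+[0,\infty)^N$. Strict separation then gives $m\ge0$ with $\max_{u\in\mathcal C}m\cdot u=1<m\cdot\gamma/\Lambda$. This $m$ lies in $\mathcal B$, contradicting the definition of $\Lambda$. So some $u\in\mathcal C$ satisfies $\Lambda u\ge\gamma$, and it defines the required $\nu$. ∎

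The choice $\gamma_j=2$ gives the exact supremum of $|L|$, and $\gamma_j=1/q_j(a_\ell)$ gives that of $A_\ell$.

A zero of $S^{(\ell)}$ requires $R(a_\ell)=R'(a_\ell)=0$. This is impossible when all $\xi_j$ lie strictly on one side of $a_\ell$. Such solitons never extinguish the $\ell$-th SW, however many of them collide.

### 4.2 Dark two-soliton collision

Let $N=2$ and $k_1p_2\ne k_2p_1$. Then each plane $t=\text{const}$ contains every pair $(\eta_1,\eta_2)$ exactly once, so Theorem 1 describes each individual collision. Put $\Delta=|\xi_1-\xi_2|$.

*Zeros of the SW.* Let $\xi_1<a_\ell<\xi_2$, $\beta_j=|a_\ell-\xi_j|$, $r_j=|a_\ell-z_j|$ and

$$\Gamma=\Delta\big(\beta_1/r_1^2+\beta_2/r_2^2\big).$$

Then $S^{(\ell)}$ has exactly two, one or no zeros in each such plane, according as $\Gamma<1$, $\Gamma=1$ or $\Gamma>1$.

Indeed, $R(a_\ell)=R'(a_\ell)=0$ forces

$$m_1=\beta_2r_1^4/Z,\qquad m_2=\beta_1r_2^4/Z,\qquad Z=\beta_2r_1^2+\beta_1r_2^2 .$$

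Then $Rq_1q_2$ equals $(s-a_\ell)^2$ times a monic quadratic whose minimum is

$$r_1^2+r_2^2-\Delta^2-m_1-m_2=\Delta r_1^2r_2^2(1-\Gamma)/Z .$$

So there are two, one or no polynomials $P$, as claimed. This extends the threshold between black and gray collisions known for the scalar NLS equation [14].

*Peak of the LW.* If $\Delta^2\le|\kappa_1^2-\kappa_2^2|$, then $\sup|L|=2\max_j\kappa_j^2$. To see this, apply (7) at the $\xi_j$ of the larger soliton. That soliton attains the bound far from the crossing.

Otherwise, the circle through $z_1,z_2$ centred on the real axis has its centre $s_0$ strictly between $\xi_1$ and $\xi_2$. If $\rho$ is its radius, then

$$\sup|L|=\begin{cases}2\rho^2,&\rho\ge\Delta,\\ 2\Delta(2\rho-\Delta),&\rho<\Delta.\end{cases} \tag{8}$$

For $\rho\ge\Delta$, inequality (7) at $s_0$ gives $m_1+m_2\le\rho^2$. The preceding computation, with $s_0$ in place of $a_\ell$, has $\Gamma=\Delta^2/\rho^2\le1$ and attains this value.

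For $\rho<\Delta$, put $c=\frac14(|z_1-\bar z_2|-|z_1-z_2|)^2$ and $m_j^*=\kappa_j^2-c$. Since $|z_1-z_2||z_1-\bar z_2|=2\rho\Delta$, we find

$$m_1^*+m_2^*=\Delta(2\rho-\Delta)>0,\qquad m_1^*m_2^*=c\Delta^2>0,$$

$$q_1q_2-m_1^*q_2-m_2^*q_1=T^2,\qquad T=\tfrac12(q_1+q_2)-\rho\Delta .$$

Thus $m^*\in\mathcal B$ has positive coordinates. As $T(s_0)=\rho(\rho-\Delta)<0$, the quadratic $T$ has a root on each side of $s_0$. At both roots, every $m\in\mathcal B$ satisfies

$$(m_1-m_1^*)q_2+(m_2-m_2^*)q_1\le0 .$$

The difference $q_1-q_2$ changes sign at $s_0$. So a positive combination of these two inequalities gives $m_1+m_2\le m_1^*+m_2^*$, which proves (8).

## 5. Collisions of arbitrarily many dark solitons

Let $K$ be a compact subset of the closed upper half-plane that contains none of the $a_\ell$. (This last condition is not needed for the statements about $L$.) A *$K$-solution* is any solution (3) with all $z_j\in K$. Its soliton number and phases are arbitrary.

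Let $\mathcal H(K)$ be the set of functions $h$ that are harmonic in $\mathbb H\setminus K$, satisfy $0\le h\le\operatorname{Im}z$, and tend to $0$ at infinity. By odd reflection they extend harmonically to the complement of $K\cup\bar K$ in the Riemann sphere, where $\bar K$ is the mirror image of $K$. Hence we can define

$$C[h]=\lim_{\varepsilon\to\infty}\varepsilon\,h(i\varepsilon),\qquad \mathcal A_\ell[h]=\lim_{\varepsilon\to0^+}h(a_\ell+i\varepsilon)/\varepsilon .$$

These functionals are monotone, and they are continuous under locally uniform convergence of the extensions.

The set $\mathcal H(K)$ has a largest element $u_K$. It is the Perron solution of the Dirichlet problem with data $\operatorname{Im}z$ on the finite boundary and $0$ at infinity [15]. We put

$$\operatorname{hcap}K=C[u_K],\qquad \alpha_\ell(K)=\mathcal A_\ell[u_K].$$

We call $K$ *attached* if $K\cup\mathbb R$ is connected. If $\mathbb H\setminus K$ is also connected, let $\Phi$ map it conformally onto $\mathbb H$ with $\Phi(z)-z\to0$ at infinity. Then $u_K=\operatorname{Im}(z-\Phi)$, so that

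$$\Phi(z)=z+\frac{\operatorname{hcap}K}{z}+\cdots,\qquad \alpha_\ell(K)=1-\Phi'(a_\ell).$$

Thus $\operatorname{hcap}K$ is the usual half-plane capacity [16].

We shall use the elementary formulae

$$C[G(\cdot,\zeta)]=2\operatorname{Im}\zeta,\qquad \mathcal A_\ell[G(\cdot,\zeta)]=\frac{2\operatorname{Im}\zeta}{|a_\ell-\zeta|^2},\qquad |G(z,\zeta)|\le\frac{2\operatorname{Im}\zeta}{\min(|z-\zeta|,|z-\bar\zeta|)}. \tag{9}$$

With $r=\max_K|z|$, inequality (7) at $s=0$ gives

$$\sum_jm_j\le\max_j|z_j|^2\le r^2. \tag{10}$$

### 5.1 Mean intensities

**Theorem 2.** *With the suprema taken over all $K$-solutions and all $(y,t)$,*

$$\lim_{X\to\infty}\sup\frac1X\int_0^X|L|\,dx=2\operatorname{hcap}K,\qquad \lim_{X\to\infty}\sup\frac1X\int_0^XA_\ell\,dx=\alpha_\ell(K).$$

*One family of $K$-solutions attains all $M+1$ limits simultaneously.*

The proof rests on a variance bound that is uniform in $N$. For $z\in\mathbb H\setminus K$, put $Y_z(I)=\sum_{j\in I}G(z,z_j)$.

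**Lemma 2.** *There is a constant $B=B(z,K)$ such that $\operatorname{Var}Y_z\le B$ for every $K$-solution.*

*Proof.* We have $\sum_ik_ic_{ij}=\partial_xn_j$, where $c_{jj}=n_j(1-n_j)$. Together with Lemma 1(a), this gives, for any real $\phi_j$,

$$\operatorname{Var}\sum_{j\in I}k_j\phi_j=\sum_jm_j\phi_j^2+\sum_{i<j}k_ik_j|c_{ij}|(\phi_i-\phi_j)^2. \tag{11}$$

Fix a real $s\notin K$. The substitution $z_j\mapsto1/(s-z_j)$ preserves $\mathbb H$ and $G$. If the values of the $\eta_j$ are kept, it therefore preserves every $W_I$. It replaces $k_j$ by $k_j/q_j(s)$. Applying (6) and (10) to the new points gives

$$\operatorname{Var}\sum_{j\in I}\frac{k_j}{q_j(s)}\le\operatorname{dist}(s,K)^{-2}. \tag{12}$$

Now write $\zeta=\xi+i\kappa$, $\varepsilon=\operatorname{Im}z$ and $T=|\zeta|^2-2\xi\operatorname{Re}z+|z|^2$. Then

$$\phi(\zeta):=\frac{G(z,\zeta)}{2\kappa}=\int_0^1\frac{\varepsilon T\,d\theta}{T^2-4\varepsilon^2\theta^2(|\zeta|^2-\xi^2)} .$$

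On $K$ we have $T-2\varepsilon\kappa=|z-\zeta|^2>0$. So $\phi$ is a smooth function of $(\xi,|\zeta|^2)$ near the compact image of $K$.

Fix two distinct real points $s,s'\notin K$. The pair $(\xi,|\zeta|^2)$ is an affine function of $(|s-\zeta|^2,|s'-\zeta|^2)$. Hence, on $K$, the function $\phi$ is bounded and is Lipschitz in $(|s-\zeta|^{-2},|s'-\zeta|^{-2})$.

Apply (11) with $\phi_j=\phi(z_j)$, so that its left side is $\operatorname{Var}Y_z$. The first sum is bounded by (10). The second is at most a constant times the corresponding sums for $\phi_j=1/q_j(s)$ and $\phi_j=1/q_j(s')$. These are bounded by (11) and (12). ∎

*Proof of Theorem 2.* For a $K$-solution at fixed $(y,t)$, define

$$h(z)=\frac1X\sum_j\big(n_j(X)-n_j(0)\big)G(z,z_j)=\frac{\langle Y_z\rangle_{x=X}-\langle Y_z\rangle_{x=0}}{X}.$$

This function is non-negative in $\mathbb H$. By (6) and (9), the means of $|L|$ and $A_\ell$ over $[0,X]$ are $2C[h]$ and $\mathcal A_\ell[h]$. By (9) and (10),

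$$|h(z)|\le r^2/\operatorname{dist}(z,K\cup\bar K).$$

So all these functions $h$ form a normal family on the complement of $K\cup\bar K$ in the sphere.

*Upper bound.* Fix $z\in\mathbb H\setminus K$ and put $Q(x)=\langle e^{-2Y_z}\rangle$. Add one more soliton, with parameter $z$ and phase $2x\operatorname{Im}z$. Its probability $n$ satisfies

$$\frac n{1-n}=e^{2x\operatorname{Im}z}Q(x).$$

By Lemma 1(a), $n$ is non-decreasing in $x$. Hence $\ln Q(0)-\ln Q(X)\le2X\operatorname{Im}z$.

The second $\theta$-derivative of $\ln\langle e^{-\theta Y_z}\rangle$ is the variance of $Y_z$ at the shifted phases $\eta_j-\theta G(z,z_j)$. By Lemma 2 it lies in $[0,B]$. Taylor's formula therefore gives

$$0\le\ln Q+2\langle Y_z\rangle\le2B .$$

Combining the two estimates,

$$h(z)\le\operatorname{Im}z+B/X .$$

Every limit of the functions $h$ as $X\to\infty$ thus belongs to $\mathcal H(K)$, and so is at most $u_K$. This proves both upper bounds.

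*Attainment.* We use weighted Fekete points. Choose a finite set $\{z_j\}\subset K\cap\mathbb H$, of any size and possibly empty, that maximizes

$$\sum_j\big(X\kappa_j-\sqrt X\big)-\sum_{i<j}G(z_i,z_j).$$

A maximizer exists for the following reason. Points with $\kappa_j<X^{-1/2}$ only lower the value, so we may restrict to the compact set $K\cap\{\operatorname{Im}z\ge X^{-1/2}\}$. There $G$ has a positive lower bound, which bounds the number of points. For a fixed number of points the functional is upper semicontinuous.

Removing or adding a point cannot increase the value. Therefore

$$\sum_{i\ne j}G(z_i,z_j)\le X\kappa_j-\sqrt X, \tag{13}$$

$$U(\zeta):=\frac1X\sum_jG(\zeta,z_j)\ge\operatorname{Im}\zeta-X^{-1/2}\qquad(\zeta\in K). \tag{14}$$

By (14) and the maximum principle, $U\ge u_K-X^{-1/2}$ in $\mathbb H\setminus K$.

Take $\eta_j=k_jx-\sqrt X$ at the chosen $(y,t)$. Given the rest of $I$, the odds that $j\in I$ are

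$$\exp\Big(\eta_j-2\sum_{i\in I\setminus\{j\}}G(z_i,z_j)\Big). \tag{15}$$

They are at most $e^{-\sqrt X}$ at $x=0$. By (13), they are at least $e^{\sqrt X}$ at $x=X$. Hence $n_j(X)-n_j(0)\ge1-2e^{-\sqrt X}$, and for large $X$,

$$h\ge\big(1-2e^{-\sqrt X}\big)\big(u_K-X^{-1/2}\big).$$

Together with the upper bound, this shows that $h\to u_K$. So $C[h]\to\operatorname{hcap}K$ and $\mathcal A_\ell[h]\to\alpha_\ell(K)$. ∎

### 5.2 Peak intensities

**Theorem 3.** *If $K$ is attached, every $K$-solution satisfies, at every point $(x,y,t)$,*

$$|L|\le4\operatorname{hcap}K,\qquad A_\ell\le2\alpha_\ell(K).$$

*Neither constant can be lowered.*

*Proof.* The idea is to spread each $m_j$ over $K$ so that the resulting potential belongs to $\mathcal H(K)$. The comparison follows the principle of Beurling's projection theorem [15].

Let $d$ be the hyperbolic distance in $\mathbb H$, so that $G=\ln\coth(d/2)$. Put

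$$\theta_j(\zeta)=e^{-d(z_j,\zeta)}=\frac{4\kappa_j\operatorname{Im}\zeta}{\big(|z_j-\bar\zeta|+|z_j-\zeta|\big)^2}.$$

Since $|z_j-\bar\zeta|+|z_j-\zeta|\ge2|z_j-\operatorname{Re}\zeta|$, we have

$$\theta_j(\zeta)\le\frac{\kappa_j\operatorname{Im}\zeta}{q_j(\operatorname{Re}\zeta)}. \tag{16}$$

The function $\theta_j$ is continuous on the connected set $K\cup\mathbb R$. It vanishes on $\mathbb R$ and equals $1$ at $z_j$. So for each $0<s<1$ there is a point $\zeta_j(s)\in K$ with $\theta_j(\zeta_j(s))=s$. Taking the lexicographically least such point makes $\zeta_j$ Borel measurable.

The triangle inequality gives $d(\zeta,\zeta_j(s))\ge|\ln(\theta_j(\zeta)/s)|$, and hence

$$G(\zeta,\zeta_j(s))\le\ln\left|\frac{\theta_j(\zeta)+s}{\theta_j(\zeta)-s}\right|. \tag{17}$$

The measure $d\sigma=s\,ds/(\pi\sqrt{1-s^2})$ on $(0,1)$ satisfies

$$\int s\,d\sigma=\frac14,\qquad \int\ln\left|\frac{\theta+s}{\theta-s}\right|d\sigma(s)=\theta\quad(0\le\theta\le1). \tag{18}$$

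The second identity is the classical integral $\int_{-1}^1s(1-s^2)^{-1/2}\ln|\theta-s|\,ds=-\pi\theta$.

Take the $m_j$ at the given point $(x,y,t)$, and define

$$h(\zeta)=\sum_j\frac{m_j}{\kappa_j}\int G(\zeta,\zeta_j(s))\,d\sigma(s).$$

This function is non-negative and harmonic in $\mathbb H\setminus K$, and it tends to $0$ at infinity. Using (17), (18), (16) and (7) in turn,

$$h(\zeta)\le\sum_j\frac{m_j}{\kappa_j}\theta_j(\zeta)\le\operatorname{Im}\zeta\sum_j\frac{m_j}{q_j(\operatorname{Re}\zeta)}\le\operatorname{Im}\zeta .$$

Thus $h\in\mathcal H(K)$, and $h\le u_K$.

For a positive harmonic function $H$ in $\mathbb H$, Harnack's inequality gives $H(\zeta_j(s))\ge sH(z_j)$. Apply this to $H=\operatorname{Im}\zeta$ and to $H=\operatorname{Im}\zeta/|a_\ell-\zeta|^2$. With (9), (18) and (6), we get

$$\operatorname{hcap}K\ge C[h]\ge\frac12\sum_jm_j=\frac{|L|}4,\qquad \alpha_\ell(K)\ge\mathcal A_\ell[h]\ge\frac12\sum_j\frac{m_j}{q_j(a_\ell)}=\frac{A_\ell}2 .$$

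For sharpness, let $K$ be the vertical segment from $\xi$ to $\xi+i\kappa$. Then $\Phi=\xi+\sqrt{(z-\xi)^2+\kappa^2}$ and $\operatorname{hcap}K=\kappa^2/2$. A single soliton at the tip has

$$\max|L|=2\kappa^2=4\operatorname{hcap}K,\qquad \max A_\ell=1-\Phi'(a_\ell)^2=\alpha_\ell(2-\alpha_\ell).$$

Since $\alpha_\ell\to0$ as $|a_\ell-\xi|/\kappa\to\infty$, the second constant is also optimal. ∎

### 5.3 Consequences and examples

For attached $K$, Theorems 2 and 3 together give

$$2\operatorname{hcap}K\le\sup|L|\le4\operatorname{hcap}K,\qquad \alpha_\ell(K)\le\sup A_\ell\le2\alpha_\ell(K), \tag{19}$$

where the suprema are over all $K$-solutions and all points. In particular, if $\alpha_\ell(K)<1/2$, no $K$-solution has a zero in the $\ell$-th SW. Attachment is necessary, since a single point has zero capacity but carries a soliton.

The lower bounds in (19) are also attained. For real $s_i$ and $\nu_i>0$, consider the attached set

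$$K_\nu=\Big\{z:\ \operatorname{Im}z\ge0,\ \sum_i\frac{\nu_i}{|z-s_i|^2}\ge1\Big\}.$$

Such sets occur in Biane's work on free convolution [17]. Here $u_{K_\nu}=\operatorname{Im}z\sum_i\nu_i|z-s_i|^{-2}$, so $\operatorname{hcap}K_\nu=\sum_i\nu_i$. Summing (7) at the $s_i$ with weights $\nu_i$ gives $|L|\le2\operatorname{hcap}K_\nu$, which matches the lower bound. Moreover, Theorem 1(b) now reads

$$\sup_\eta|L|=2\min\{\operatorname{hcap}K_\nu:\ z_1,\dots,z_N\in K_\nu\}. \tag{20}$$

One atom gives a half-disc, say with centre $s_1$ and radius $\rho$. The bound $|L|\le2\rho^2$ is then the counterpart of the estimate in [9].

For this half-disc, the point $s=s_1+\rho^2/(a_\ell-s_1)$ satisfies $|z-s|\le\rho|z-a_\ell|/|a_\ell-s_1|$ throughout $K$. So (7) gives $A_\ell\le\rho^2/(a_\ell-s_1)^2=\alpha_\ell(K)$, and the second lower bound in (19) is attained too.

In general, the half-disc estimate can be too large by an arbitrary factor. The rectangle $|\xi|\le n\kappa$, $0\le\operatorname{Im}z\le\kappa$ lies in a set $K_\nu$ with $n$ atoms of weight $2\kappa^2$. Hence $|L|\le4n\kappa^2$, whereas the smallest half-disc gives $2(n^2+1)\kappa^2$.

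## 6. Dark infinite-soliton solution and its collisions

We now extend the elastic collision property to infinitely many solitons. For KdV, such solutions were constructed in [18,19], and their asymptotics were studied in [20].

**Theorem 4.** *Let $z_1,z_2,\dots\in\mathbb H$ be distinct, with $\sum_j(k_j+|p_j|+\omega_j)<\infty$. Let the $\eta_j^0$ be arbitrary real numbers. As $N\to\infty$, the solutions (3) converge locally uniformly, with all derivatives, to a smooth solution of (1).*

*Suppose also that the velocities $v_j=-p_j/k_j$ are distinct, and put*

$$\eta_j^\pm=\eta_j-2\sum_{i:\ \pm(v_j-v_i)>0}G(z_i,z_j).$$

*Then, for fixed $t$ and $y\to\pm\infty$, uniformly in $x$,*

$$L=-\sum_j\frac{k_j^2}2\operatorname{sech}^2\frac{\eta_j^\pm}2+o(1),\qquad S^{(\ell)}=\tau_\ell e^{i\psi_\ell}\prod_j\frac{1+\mu_j^{(\ell)}e^{\eta_j^\pm}}{1+e^{\eta_j^\pm}}+o(1).$$

*The same holds for fixed $y$ and $t\to\pm\infty$, with $v_j=-\omega_j/k_j$, provided these velocities are distinct.*

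*Proof.* Identify $I$ with a point of the compact space $\{0,1\}^{\mathbb N}$. We have

$$|\mu_j^{(\ell)}-1|\le\sqrt{k_j\omega_j}/|\tau_\ell|,\qquad G(z_i,z_j)\le k_i/|z_i-z_j|,\qquad \kappa_i\to0 .$$

So the following are continuous functions of $I$: the sums of $k_i$, $p_i$ and $\omega_i$ over $I$, the products $\prod_{i\in I}\mu_i^{(\ell)}$, and, for each $j$, the odds (15).

Let $E_N$ and $V_N$ be the matrices of Lemma 1 for the first $N$ solitons. For a fixed finitely supported vector $u$ and large $N$,

$$u^\dagger V_Nu=\max_{w\in\mathbb C^N}\big(2\operatorname{Re}u^\dagger w-w^\dagger(1+E_N)w\big).$$

This is non-decreasing in $N$ and at most $|u|^2$. So the entries of $V_N$ converge. By (5) and inclusion–exclusion, the probability measures converge weakly at each $(x,y,t)$.

We have $\partial_x\langle F\rangle=\langle Fk\rangle-\langle F\rangle\langle k\rangle$, and similarly for $y$ and $t$. Therefore each derivative of $L$ or of $e^{-i\psi_\ell}S^{(\ell)}$ is a polynomial in averages of fixed continuous functions. These derivatives converge pointwise and are bounded uniformly in $N$. Hence they converge locally uniformly, and the limit solves (1). By continuity, the limit measure still has the conditional odds (15).

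Now take any sequence $(x_n,y_n)$ with $y_n\to\pm\infty$. Along a subsequence, every $\eta_j$ converges in $[-\infty,\infty]$. Since

$$\eta_i/k_i-\eta_j/k_j=(v_j-v_i)y+\text{const},$$

at most one limit is finite. If $\eta_i\to+\infty$, then (15) shows that $i\in I$ with probability tending to $1$. If $\eta_i\to-\infty$, this probability tends to $0$.

If $\eta_j$ has a finite limit, the indices with $\eta_i\to+\infty$ are exactly those with $\pm(v_j-v_i)>0$. The odds of $j$ are then asymptotic to $e^{\eta_j^\pm}$.

In either case, our measure has the same weak limit as the product measure with odds $e^{\eta_j^\pm}$. Computing $\operatorname{Var}k(I)$ and $\langle\prod_{j\in I}\mu_j^{(\ell)}\rangle$ for the product measure gives the stated formulae. As the sequence was arbitrary, the convergence is uniform in $x$. The argument for $t\to\pm\infty$ is the same. ∎

Every soliton thus keeps its amplitude, darkness and velocity, and undergoes only a finite shift.

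If the $z_j$ are bounded and stay away from the $a_\ell$, the hypothesis reduces to $\sum_jk_j<\infty$. This condition cannot be weakened for the stated asymptotics. Indeed, $G(z_i,z_j)\ge2\kappa_i\kappa_j/|z_i-\bar z_j|^2$, so without it the incoming or outgoing shift of each soliton diverges.

## 7. Conclusions

We have described the interaction region of the dark solitons of the $M$-LSRI system. For fixed $N$, the closure of the range of intensities is a linear image of an explicit convex set. For two solitons, this gives the exact LW peak and the exact number of SW zeros.

For arbitrary $N$, the extreme intensities are governed by the conformal geometry of the spectral set $K$. The largest mean of $|L|$ is $2\operatorname{hcap}K$, and the largest mean darkness is $\alpha_\ell(K)=1-\Phi'(a_\ell)$. For attached $K$, the peaks exceed these means by at most the optimal factor two. We have also shown that elastic collisions persist for infinitely many solitons with summable wave numbers and frequencies.

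These bounds concern the dark solitons (3). We make no claim about solutions that contain lumps or breathers, whose intensity limits are a natural subject for further study.
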